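\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1.25in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thm_main}{Main Theorem}
\newtheorem*{cor_1}{Corollary 1}
\newtheorem*{cor_2}{Corollary 2}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lk}{lk}
\newcommand{\gex}{g_4^{\mathrm{ex}}}
\newcommand{\Cex}{\mathcal{C}^{\mathrm{ex}}}

\begin{document}

\title[Distinct iterates without injectivity]{Distinct iterates of satellite operators, without injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pattern $P$ in a solid torus sends a knot $K$ to its satellite $P(K)$. Ray proved that, under Legendrian hypotheses on a strong winding number one pattern $P$ and a knot $K$, the iterates $P^i(K)$ are pairwise distinct in smooth and exotic concordance. Her proof uses the injectivity theorem of Cochran, Davis and Ray. We give a shorter proof, in which that theorem is replaced by the fact that an orbit with a repetition is finite. The word `strong' can then be dropped, as can the hypothesis on the genus of $K$. Ray's formula for $\tau$ and the genera of iterated Mazur satellites follows from one chain of inequalities.
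\end{abstract}

\maketitle

\section{Introduction}

A \textit{pattern}, or \textit{satellite operator}, is an oriented knot $P$ in the solid torus $S^1\times D^2$. Placing this solid torus, untwisted, along an oriented knot $K\subset S^3$ produces the \textit{satellite} $P(K)$. We set $P^0(K)=K$ and $P^{i+1}(K)=P(P^i(K))$. Our main example is the \textit{Mazur pattern} $M$ of Figure~\ref{mazur}(a).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,line width=0.8pt,>=stealth]
\begin{scope}
\draw[dashed,thin] (0,-0.4)--(0,2.6) (5.8,-0.4)--(5.8,2.6);
% understrands
\draw (0,0)--(0.9,0) .. controls (1.9,0) and (2.2,0.7) .. (2.9,0.7);
\draw (1.1,0.7) .. controls (1.8,0.7) and (2.1,1.4) .. (3.1,1.4)
  --(3.8,1.4) .. controls (4.5,1.4) and (4.7,2.2) .. (5.4,2.2)--(5.8,2.2);
\fill[white] (2,1.058) circle (0.13) (2,0.342) circle (0.13)
  (4.6,1.8) circle (0.13);
% overstrands
\draw (0,1.4)--(0.9,1.4) .. controls (1.9,1.4) and (2.2,0.7) .. (2.9,0.7);
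\draw (1.1,0.7) .. controls (1.8,0.7) and (2.1,0) .. (3.1,0)--(5.8,0);
\draw (0,2.2)--(3.8,2.2) .. controls (4.5,2.2) and (4.7,1.4) .. (5.4,1.4)
  --(5.8,1.4);
\draw[->] (0.3,2.2)--(0.6,2.2);
\draw[->] (0.3,1.4)--(0.6,1.4);
\draw[->] (0.7,0)--(0.4,0);
\node at (2.9,-0.8) {(a)};
\end{scope}
\begin{scope}[xshift=7cm]
\draw[dashed,thin] (0,-0.4)--(0,2.6) (5.8,-0.4)--(5.8,2.6);
\draw (0,2.2)--(5.8,2.2) node[right] {$C_1$};
\draw (0,1.4)--(5.8,1.4) node[right] {$C_2$};
\draw (0,0)--(5.8,0) node[right] {$C_3$};
\draw (2,0.7) ellipse (0.8 and 0.28);
\node at (3.25,0.7) {$C_0$};
\draw[gray,line width=3pt] (2,0.98)--(2,1.4) (2,0)--(2,0.42)
  (4.6,1.4)--(4.6,2.2);
\draw[->] (0.3,2.2)--(0.6,2.2);
\draw[->] (0.3,1.4)--(0.6,1.4);
\draw[->] (0.7,0)--(0.4,0);
\node at (2.9,-0.8) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A Legendrian front for the Mazur pattern $M$. (b) Its oriented smoothing, with the former crossings marked in gray. In each picture the two dashed lines are glued together.}\label{mazur}
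\end{figure}

Two knots are \textit{concordant} if they are the two ends of a smooth, properly embedded annulus in $S^3\times[0,1]$. They are \textit{exotically concordant} if such an annulus exists in some smooth manifold homeomorphic to $S^3\times[0,1]$. The resulting groups of equivalence classes are written $\mathcal{C}$ and $\Cex$, and each pattern acts on both. We write $g$ for the Seifert genus, $g_4$ for the smooth 4--genus, and $\tau$ for the Ozsv\'ath--Szab\'o invariant.

Cochran, Franklin, Hedden and Horn \cite[Theorem 3.1]{CFHH13} used Legendrian satellites to find knots $K$ which are not concordant to $M(K)$. Motivated by the conjectured fractal structure of $\mathcal{C}$, Ray \cite{Ray15} distinguished all the iterates $P^i(K)$ from one another, for a large class of patterns $P$. We prove her theorem in the following form.

\begin{thm_main}
Let $P$ be a winding number one pattern having a Legendrian diagram with $\tb(P)\geq 0$ and $\tb(P)+\rot(P)>0$. Let $K$ be a knot having a Legendrian representative $L$ with $\tb(L)\geq 0$. Then the knots $P^i(K)$, $i\geq 0$, are pairwise distinct in $\Cex$, and hence in $\mathcal{C}$.

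If moreover $\tb(L)=2g(K)-1$, then for the Mazur pattern and all $i\geq 0$,
\[
\tau(M^i(K))=g_4(M^i(K))=g(M^i(K))=g(K)+i=g_4(K)+i=\tau(K)+i.
\]
\end{thm_main}

The main theorem of \cite{Ray15} assumes that $P$ has \textit{strong} winding number one, that $\tb(P)>0$ and $\tb(P)+\rot(P)\geq 2$, and that $\tb(L)=2g(K)-1$. There $K$ is understood to be non-trivial, as it is throughout \cite[Section 3]{Ray15}; the unknot must be excluded because $M$ fixes it. Thus $\tb(L)\geq 1$, and Ray's hypotheses imply ours.

Ray first shows that $P^i(K)\neq K$ for $i>0$. To compare $P^i(K)$ with $P^j(K)$ she then cancels copies of $P$, using the theorem of Cochran, Davis and Ray that strong winding number one patterns act injectively on $\Cex$ \cite[Theorem 5.1]{CDR14}. That theorem rests on Freedman's solution of the topological 4--dimensional Poincar\'e Conjecture. For particular patterns one can avoid it by computing an invariant exactly. For $M$ this is done with crossing changes in \cite[Proposition 3.4]{Ray15}, with a sharp slice--Bennequin inequality by Cochran and Ray \cite[Proposition 4.10]{CR16}, and with bordered Floer homology by Levine \cite{Lev16}; see also \cite{CH23}. These computations use features of the pattern beyond the hypotheses of the theorem.

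Our observation is that neither cancellation nor an exact computation is needed. If two iterates were concordant, the whole sequence would contain only finitely many concordance classes. This is impossible, because the 4--genera of the iterates are unbounded. Besides injectivity, the proof below dispenses with composition of Legendrian patterns, the crossing change inequality for $\tau$, and the construction of 4--dimensional cobordisms between iterates.

Apart from basic facts about knots and fronts, we quote only the two inequalities for $\tau$ in Section~\ref{legendrian}. Neither concerns satellites, and both are also used in \cite{Ray15}.

\subsection{Applications of the main theorem}

Since injectivity plays no role, the same proof applies to a coarser equivalence relation and to larger winding numbers.

\begin{cor_1}
For $P$ and $K$ as in the main theorem, no two of the knots $P^i(K)$ are smoothly concordant in a rational homology $S^3\times[0,1]$.
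\end{cor_1}

\begin{cor_2}
Suppose that a pattern $P$ of winding number at least two and a knot $K$ both have Legendrian representatives with $\tb\geq 0$. Then the knots $P^i(K)$ are pairwise distinct in $\Cex$ and $\mathcal{C}$.
\end{cor_2}

\subsection{Acknowledgements}

The three lemmas below are known, and we prove them to keep the paper self-contained. The idea of stabilizing the companion to $\tb=0$ and applying the slice--Bennequin inequality to its satellite comes from \cite{CFHH13}. Stabilizing the pattern as well, so that the construction can be iterated, is due to Ray. So, in substance, is the estimate in Proposition~\ref{growth}. Such estimates are used to select infinite \textit{subfamilies} in \cite[proof of Corollary 2]{Ray15} and \cite[proof of Theorem 1.3]{She26}. What we add is the finite orbit argument, which we have not seen applied to this problem.

\section{Background}

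\subsection{Satellite operators}

Let $V=S^1\times D^2$. The \textit{winding number} of a pattern $P\subset V$ is its class in $H_1(V)=\mathbb{Z}$. To form $P(J)$, we identify $V$ with a tubular neighborhood of $J$ so that the longitude $S^1\times\{1\}$ gives the Seifert framing. The next lemma is standard.

\begin{lemma}\label{descends}
Every pattern $P$ induces a function $\Cex\to\Cex$.
\end{lemma}

\begin{proof}
Let $A\subset W$ be an exotic concordance from $J_0$ to $J_1$. Identify a tubular neighborhood of $A$ with $V\times[0,1]$, using the Seifert framing along $J_0$. The longitude of $V$ sweeps out an annulus $A'$ disjoint from $A$, with ends $J_0'$ and $J_1'$. Close up $A$ and $A'$ by Seifert surfaces pushed into external collars of $\partial W$. The two closed surfaces have intersection number $\pm\big(\lk(J_1,J_1')-\lk(J_0,J_0')\big)$, which vanishes since $H_2(W;\mathbb{Q})=0$. So the framing along $J_1$ is also the Seifert framing, and $P\times[0,1]$ is an exotic concordance from $P(J_0)$ to $P(J_1)$.
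\end{proof}

\subsection{Legendrian knots and the slice--Bennequin inequality}\label{legendrian}

We describe Legendrian knots in $\mathbb{R}^3\subset S^3$ and Legendrian patterns in $S^1\times\mathbb{R}^2$ by their fronts, that is, their projections to the $(x,z)$ coordinates; see \cite{Etn05}. A crossing of a front is positive exactly when its two strands point in the same horizontal direction. If $d$ cusps are traversed downwards and $u$ upwards, then
\[
\tb=\text{writhe}-\tfrac12(d+u),\qquad \rot=\tfrac12(d-u).
\]
The front in Figure~\ref{mazur}(a) has winding number one, three positive crossings and $d=u=1$. Thus $\tb(M)=2$ and $\rot(M)=0$.

\textit{Positive stabilization} inserts a zigzag with two downward cusps. It lowers $\tb$ by one, and preserves both $\tb+\rot$ and the underlying smooth knot or pattern.

The \textit{exotic 4--genus} $\gex(J)$ is the least genus of a smooth, compact, connected, oriented surface bounded by $J$ in any smooth manifold homeomorphic to $B^4$. It depends only on the class of $J$ in $\Cex$, since attaching an exotic concordance changes neither the genus of the surface nor the homeomorphism type of the ball.

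We use the following refinement of Rudolph's slice--Bennequin inequality. Plamenevskaya \cite{Pla04} proved that every Legendrian representative $L$ of a knot $J$ satisfies
\begin{equation}\label{plam}
\tb(L)+|\rot(L)|\leq 2\tau(J)-1.
\end{equation}
Ozsv\'ath and Szab\'o \cite[Theorem 1.1]{OS03} proved that $\tau(J)\leq g(\Sigma)$ whenever $J$ bounds a smooth, compact, connected, oriented surface $\Sigma$ in a smooth rational homology 4--ball with boundary $S^3$. In particular,
\begin{equation}\label{genera}
\tau(J)\leq\gex(J)\leq g_4(J)\leq g(J).
\end{equation}

\subsection{The Legendrian satellite operation}

We recall the construction of \cite{Ng01,NT04}. Let $P$ be a Legendrian pattern of winding number $w$, and cut its front along a generic vertical line. Number the cut strands $1,\dots,n$ from top to bottom. Put $\epsilon_k=1$ if the $k$th strand points right and $\epsilon_k=-1$ if it points left, so that $\sum_k\epsilon_k=w$.

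Given a Legendrian knot $L$, take $n$ nearby vertical translates of its front, and reverse the orientation of the $k$th when $\epsilon_k=-1$. Along a short rightward arc of $L$, replace the $n$ parallel segments by the cut front of $P$. This gives a Legendrian knot $P(L)$. A small vertical translate of $L$ has linking number $\tb(L)$ with $L$. Therefore, \textit{if $L$ represents $J$ and $\tb(L)=0$, then $P(L)$ represents the untwisted satellite $P(J)$.}

\begin{lemma}[{Ng \cite[Remark 2.4]{Ng01}}]\label{count}
With this notation,
\[
\tb(P(L))=w^2\tb(L)+\tb(P),\qquad \rot(P(L))=w\rot(L)+\rot(P).
\]
\end{lemma}

\begin{proof}
The inserted front contributes $\tb(P)$ and $\rot(P)$. A crossing of $L$ with sign $\sigma$ becomes $n^2$ crossings, with total sign $\sigma\sum_{k,l}\epsilon_k\epsilon_l=\sigma w^2$. A cusp of $L$ becomes $n$ cusps, together with one crossing of sign $-\epsilon_k\epsilon_l$ for each pair $k<l$. Its contribution to $\tb$ thus changes from $-\frac12$ to
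\[
-\frac n2-\sum_{k<l}\epsilon_k\epsilon_l=-\frac{w^2}{2},
\]
and its contribution to $\rot$ is multiplied by $\sum_k\epsilon_k=w$. Summing these contributions gives both formulae.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

Let $P$, $K$ and $L$ be as in the main theorem, and put
\[
a=\tb(L)+\rot(L),\qquad c=\tb(P)+\rot(P)>0.
\]

\begin{proposition}\label{growth}
For all $i\geq 0$ we have
\begin{equation}\label{lower}
a+ic\leq 2\tau(P^i(K))-1,
\end{equation}
and the knots $P^i(K)$ are pairwise distinct in $\Cex$.
\end{proposition}

\begin{proof}
Stabilize $L$ and $P$ positively until both have $\tb=0$. Their rotation numbers are now $a$ and $c$. Set $L_0=L$ and $L_{i+1}=P(L_i)$. By Lemma~\ref{count} with $w=1$, we have $\tb(L_i)=0$ and $\rot(L_i)=a+ic$ for every $i$. Hence $L_i$ represents $P^i(K)$, and \eqref{plam} gives \eqref{lower}.

Suppose that $P^i(K)=P^j(K)$ in $\Cex$ for some $i<j$. By Lemma~\ref{descends}, $P$ maps the finite set
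\[
\{K,\,P(K),\,\dots,\,P^{j-1}(K)\}\subset\Cex
\]
into itself, so this set contains $P^m(K)$ for every $m\geq 0$. Then $\gex(P^m(K))$ takes only finitely many values. But it tends to infinity with $m$, by \eqref{lower} and \eqref{genera}. This is a contradiction.
\end{proof}

This proves the first assertion of the main theorem. For the second we need an upper bound on the genus, which was noted in \cite[Section 3]{CFHH13}.

\begin{lemma}\label{surface}
For every knot $J$, we have $g(M(J))\leq g(J)+1$.
\end{lemma}

\begin{proof}
We run Seifert's algorithm in $V$. Smoothing the three crossings of $M$ gives the four circles of Figure~\ref{mazur}(b). Span $C_0$ by a disk. Join $C_1$ to a longitude on $\partial V$ by an annulus running upwards. Join the oppositely oriented circles $C_2$ and $C_3$ by an annulus passing behind the diagram.

Adding a half-twisted band at each crossing turns these three disjoint pieces into a connected, oriented surface in $V$, bounded by $M$ and the longitude. It has Euler characteristic $1-3=-2$ and two boundary components, so its genus is one. Glue it to a minimal genus Seifert surface in the exterior of $J$. The result is a Seifert surface for $M(J)$ of genus $g(J)+1$.
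\end{proof}

\begin{proof}[End of the proof of the main theorem]
Suppose that $\tb(L)=2g(K)-1$ and take $P=M$, so that $c=2$. Inequalities \eqref{plam} and \eqref{genera} force $\rot(L)=0$, so $a=2g(K)-1$. Now \eqref{lower}, \eqref{genera} and Lemma~\ref{surface} give
\[
g(K)+i\leq\tau(M^i(K))\leq\gex(M^i(K))\leq g_4(M^i(K))\leq g(M^i(K))\leq g(K)+i.
\]
Equality therefore holds throughout. The case $i=0$ shows that $\tau(K)=g_4(K)=g(K)$, which gives the remaining equalities.
\end{proof}

\section{Applications}

\begin{cor_1}
For $P$ and $K$ as in the main theorem, no two of the knots $P^i(K)$ are smoothly concordant in a rational homology $S^3\times[0,1]$.
\end{cor_1}

\begin{proof}
The proof of Lemma~\ref{descends} needs only that $W$ is oriented and $H_2(W;\mathbb{Q})=0$. So $P$ acts on the classes of this coarser relation. The least genus of a surface bounded by a knot in any rational homology 4--ball with boundary $S^3$ is an invariant of these classes. It is at least $\tau$, by the theorem of Ozsv\'ath and Szab\'o quoted above. Use it in place of $\gex$ in the proof of Proposition~\ref{growth}.
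\end{proof}

\begin{cor_2}
Suppose that a pattern $P$ of winding number at least two and a knot $K$ both have Legendrian representatives with $\tb\geq 0$. Then the knots $P^i(K)$ are pairwise distinct in $\Cex$ and $\mathcal{C}$.
\end{cor_2}

\begin{proof}
Let $w\geq 2$ be the winding number. Stabilize $P$ and a representative $L_0$ of $K$ until both have $\tb=0$. The rotation $(x,y,z)\mapsto(x,-y,-z)$ turns fronts upside down. It preserves $\tb$ and the oriented isotopy classes of knots and patterns, and it negates $\rot$. So we may assume that $\rot(P)\geq 0$ and $\rot(L_0)\geq 0$. Since $\tb+\rot$ is odd for every Legendrian knot in $S^3$, in fact $\rot(L_0)\geq 1$.

Set $L_{i+1}=P(L_i)$. Lemma~\ref{count} gives $\tb(L_i)=0$ and $\rot(L_i)\geq w^i$. Thus $L_i$ represents $P^i(K)$, and $\gex(P^i(K))$ tends to infinity by \eqref{plam} and \eqref{genera}. The finite orbit argument of Proposition~\ref{growth} completes the proof.
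\end{proof}

\end{document}
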